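# Two-sided gravitational Cherenkov constraints on birefringent dispersion relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmic-ray limits on vacuum gravitational Cherenkov radiation usually assume that both graviton polarizations travel at the same speed. They are then one-sided, and they miss the leading dispersive correction of effective field theory, which has dimension five and is birefringent. We compute the emission rate for a refractive index that depends on momentum, direction and polarization, treating the cosmic ray as a composite object. We then bound the probability that a nucleus reaches the Earth, whatever its injection energy. For primaries no heavier than iron, the dimension-five coefficient is smaller in modulus than $10^{-23}\,\mathrm{GeV}^{-1}\simeq10^{-4}/E_{\rm Pl}$, some 22 orders of magnitude below the limits from gravitational waves. Eleven orders of improvement remain if the dispersion relation holds only up to 1 TeV. We also confine all 16 birefringent coefficients of dimension five, and all 18 of dimension six, to bounded regions. The nonbirefringent limits of dimensions six and eight for iron primaries improve by factors of about 5 and 30.

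## 1 Introduction

A particle that moves faster than the phase velocity of a field to which it couples emits Cherenkov radiation (CR). Lorentz invariance forbids this in vacuum. If quantum gravity produces Lorentz invariance violation (LIV), however, gravitons may be slower than ultra high energy cosmic rays (UHECRs). The arrival of these particles then restricts the modified dispersion relation (MDR) of the graviton.

This argument goes back to Caves [1] and to Moore and Nelson [2]. Elliott, Moore and Stoica [3] included parton distributions and the breakup of the proton for a constant refractive index. Dispersive gravitons were studied by Kostelecký and Tasson [4], whose limits allow for an iron primary, and by Kiyota and Yamamoto [5]. Artola, Cembranos and Martín-Moruno [6] then modified the matter and graviton sectors together, with independent power laws. For a pointlike scalar proton and degenerate polarizations, they found an allowed region in which the graviton parameter is bounded only from above.

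Degenerate polarizations are a strong restriction. In gauge-invariant linearized gravity, all modifications of odd mass dimension are birefringent [7]. This includes dimension five, the only one suppressed by a single power of the Planck energy $E_{\rm Pl}$. Birefringent coefficients have been constrained with gravitational waves (GWs) [7–12], which reach about $10^{-16}\,\mathrm m\simeq0.5\,\mathrm{GeV}^{-1}$ at dimension five. The only Cherenkov analysis of birefringent gravitons that we know of is a conditional estimate for a particular lattice model, whose corrections have dimension six [13].

The aim of this work is to extend the constraints of Ref. [6] to birefringent gravitons and composite emitters. A birefringent term slows down one polarization whatever its sign, so it is bounded on both sides. This observation is familiar from quantum electrodynamics [14], as is the distinction between elastic and partonic emission [15]. To obtain limits from it we need the rate for each polarization. We also need the survival probability of a nucleus, which is not destroyed by a single emission.

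The paper is organized as follows. Sec. 2 presents the MDR and the kinematics. In Sec. 3 we compute the emission rate for elementary particles, for a nucleus as a whole and for its nucleons. In Sec. 4 we bound the survival probability and derive the constraints, and Sec. 5 discusses their scope. We set $\hbar=c=1$ and write $[u]_+=\max(u,0)$.

## 2 Kinematics of birefringent Cherenkov radiation

### 2.1 The modified dispersion relations

We consider a graviton with a gauge-invariant quadratic action, minimally coupled to matter. Its refractive index is a Hermitian $2\times2$ matrix in polarization space, with eigenvalues $1+b_\sigma(\boldsymbol k)$, where $\sigma=\pm$ and $|b_\sigma|\ll1$. In the preferred frame, the energies of the graviton and of an ultrarelativistic emitter are

$$
\omega_\sigma=k\,[1-b_\sigma(\boldsymbol k)],\qquad E(p)=p+\frac{m^2}{2p}-p\,a(p). \tag{2.1}
$$

Our rates hold for general functions $b_\sigma$. For the numerical constraints we take

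$$
a=\mathbb A\,p^\alpha,\qquad b_\pm=(\mathbb B\pm\mathbb V)\,k^\beta . \tag{2.2}
$$

The model of Ref. [6] is the case $\mathbb V=0$. We write $\mathbb B^{(\beta)}$ and $\mathbb V^{(\beta)}$ when the exponent needs to be specified.

In the Standard-Model Extension (SME), an operator of dimension $d$ gives $\beta=d-4$. Eqs. (5) and (7) of Ref. [7] show that, for a direction $\hat{\boldsymbol n}$,

$$
|\mathbb V(\hat{\boldsymbol n})|=
\begin{cases}
\Big|\sum_{jm}Y_{jm}(\hat{\boldsymbol n})\,k^{(d)}_{(V)jm}\Big|, & d=5,7,\dots\\[6pt]
\Big|\sum_{jm}{}_{\pm4}Y_{jm}(\hat{\boldsymbol n})\,\big(k^{(d)}_{(E)jm}\pm ik^{(d)}_{(B)jm}\big)\Big|, & d=6,8,\dots
\end{cases} \tag{2.3}
$$

with $j\le d-2$. The parameter $\mathbb B$ vanishes for odd $d$.

### 2.2 Cherenkov angles

Let $\theta$ be the angle between the initial momentum $\boldsymbol p$ and the graviton momentum $\boldsymbol k$, and define $z=k/p$ and $\Theta=1-\cos\theta$. For small angles, $|\boldsymbol p-\boldsymbol k|=p-k+pk\Theta/(p-k)$. Inserting this in $E(p)=\omega_\sigma+E(|\boldsymbol p-\boldsymbol k|)$ gives, at first order,

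$$
\Theta_\sigma=(1-z)\left[b_\sigma(k)-\frac{p\,a(p)-(p-k)\,a(p-k)}{k}\right]-\frac{m^2}{2p^2}. \tag{2.4}
$$

This is the angle found in Ref. [6], now with one cone for each polarization. The cones are very narrow, so $b_\sigma$ can be evaluated in the direction of $\boldsymbol p$. For $k\ll p$,

$$
\Theta_\sigma=b_\sigma(k)-(1-v),\qquad v=\mathrm dE/\mathrm dp , \tag{2.5}
$$

and the matter sector enters only through the group velocity.

### 2.3 Condition for emission

Emission takes place if $\Theta_\sigma>0$ for some $\sigma$ and some $z\in(0,1)$. For the power laws (2.2), this is equivalent to

$$
\mathbb B+|\mathbb V|>\inf_{0<z<1}\frac{1}{(zp)^{\beta}}\left[\mathbb A p^\alpha\,\frac{1-(1-z)^{\alpha+1}}{z}+\frac{m^2}{2p^2(1-z)}\right]. \tag{2.6}
$$

At fixed $\mathbb A$ and $\mathbb B$, a large enough $\mathbb V$ of either sign therefore opens the process.

## 3 Dynamics of birefringent Cherenkov radiation

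### 3.1 Decay rate for each polarization

We start with an elementary emitter. The conservation laws fix the final momentum and the angle $\theta$, the latter with Jacobian $(p-k)/(pk)$. The two-body decay rate becomes

$$
\frac{\mathrm d\Gamma_\sigma}{\mathrm dk}=\frac{H(\Theta_\sigma)}{16\pi p^2}\int_0^{2\pi}\frac{\mathrm d\varphi}{2\pi}\,|\mathcal M_\sigma|^2 , \tag{3.1}
$$

where $H$ is the step function. The interaction is $-\tfrac\kappa2h_{\mu\nu}T^{\mu\nu}$, with $\kappa^2=32\pi G_{\rm N}$.

Take the third axis along $\boldsymbol k$. The incoming and outgoing particles then have the same transverse momentum, of modulus $p\theta$ and azimuth $\varphi$. The helicity tensors of the graviton are $\boldsymbol e_\lambda\otimes\boldsymbol e_\lambda$, with $\boldsymbol e_\lambda=(1,i\lambda,0)/\sqrt2$ and $\lambda=\pm1$. Up to a sign, the amplitudes for a scalar and for a massless fermion are

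$$
\mathcal M_\lambda=\kappa\,(\boldsymbol e_\lambda^*\cdot\boldsymbol p)^2,\qquad
\mathcal M_\lambda=\frac\kappa2\,(\boldsymbol e_\lambda^*\cdot\boldsymbol p)\;\bar u'(\boldsymbol e_\lambda^*\cdot\boldsymbol\gamma)u .
$$

For a fermion of positive helicity, $\bar u'\boldsymbol\gamma u=2p\sqrt{1-z}\,\chi'^\dagger\boldsymbol\sigma\chi$. Here $\chi=(1,\theta e^{i\varphi}/2)^T$, and $\chi'$ follows from $\theta\to\theta/(1-z)$. Hence $\bar u'(\boldsymbol e^*_\lambda\cdot\boldsymbol\gamma)u=2(\boldsymbol e_\lambda^*\cdot\boldsymbol p)(1-z)^{-\lambda/2}$, and parity gives the opposite helicity. For emitter helicity $s=0,\pm\frac12$ we obtain

$$
\mathcal M_\lambda=\sqrt{8\pi G_{\rm N}}\;p^2\theta^2\,e^{-2i\lambda\varphi}\,(1-z)^{-\lambda s}. \tag{3.2}
$$

A propagating mode is a normalized combination of the two graviton helicities. Their interference is proportional to $e^{\pm4i\varphi}$ and drops out of Eq. (3.1). After averaging over the sign of $s$, the two diagonal terms are equal. The rate is thus the same for circular, linear and elliptical modes:

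$$
\frac{\mathrm d\Gamma_\sigma}{\mathrm dk}=2G_{\rm N}\,p^2\,[\Theta_\sigma]_+^2\,W_{|s|}(z),\qquad W_0=1,\quad W_{1/2}=\frac{1+(1-z)^2}{2(1-z)} . \tag{3.3}
$$

For degenerate modes, the sum over $\sigma$ reproduces the scalar rate of Ref. [6] and agrees with the fermionic matrix element of Ref. [4].

One point needs care. The amplitude (3.2) is itself of first order in the LIV, so first-order corrections to the vertex or to the polarization tensor could compete with it. In an anisotropic background, for example, a longitudinal component of order $b_\sigma$ contributes a term of order $b_\sigma p^2\sim p^2\theta^2$.

However, each factor $e^{\pm i\varphi}$ comes with a power of $\theta$. Such corrections therefore change the coefficients of $e^{\pm2i\varphi}$ only by a relative amount of order $a$ or $b_\sigma$. By Parseval's identity, the other harmonics contribute nonnegative terms to Eq. (3.1). Thus Eq. (3.3) remains a lower bound at leading order, which is all that a constraint requires.

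### 3.2 Coherent emission by a nucleus

The internal structure of the emitter is probed at the scale

$$
Q_\sigma^2=k^2-\omega_\sigma^2=2b_\sigma k^2 . \tag{3.4}
$$

When this scale is small, the nucleus radiates as a whole. Minimal coupling replaces $p^2$ by $(\delta_{ij}-\kappa h_{ij})p_ip_j$ in $E(p)$, which gives the scalar vertex up to a factor $1+\mathcal O(a)$. The finite size multiplies the amplitude by the mass form factor $F$, evaluated at the momentum transfer $q\simeq k\theta$. Since $\sin u/u\ge1-u^2/6$,

$$
F(q)=\left\langle\frac{\sin qr}{qr}\right\rangle\ge1-\frac{q^2R^2}{6}. \tag{3.5}
$$

The root mean square radius satisfies $R\le4$ fm for nuclei up to iron. Keeping only elastic emission with $k\le\Lambda\ll E$, Eqs. (2.5) and (3.3) give

$$
-\frac{\mathrm dE}{\mathrm dt}\ge2G_{\rm N}E^2\sum_\sigma\int_0^\Lambda\mathrm dk\,k\,[b_\sigma(k)-1+v]_+^2\,F^2 . \tag{3.6}
$$

This extends the classical formula [16, 2] to birefringent modes and finite size. It does not depend on the behavior of gravity above $\Lambda$.

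### 3.3 Deep inelastic emission by a nucleon

At the values that saturate the limits of Ref. [6], $b_\sigma\sim10^{-17}$ and $k\sim3\times10^{10}$ GeV, Eq. (3.4) gives $Q\sim10^2$ GeV. The graviton is then emitted by a parton and the nucleon breaks up [2, 3].

For this regime we assume that quarks and gluons are Lorentz invariant with a common limiting speed, which defines $c$. Differences between their speeds are separately constrained in Ref. [17]. The process then has the kinematics of ordinary deep inelastic scattering, and we treat it at leading twist and leading order in $\alpha_s$.

All parton species contribute positively. We keep only the valence distribution $f=u_v+d_v$, which is the same for protons and neutrons, and only $Q_\sigma>Q_0=2$ GeV. We take the nucleons to be unpolarized, since nuclear forces and magnetic precession mix their helicities. A quark of momentum $xp$ has $\Theta_\sigma=(1-z)b_\sigma$ with $z=k/(xp)$. By Eq. (3.3), the breakup rate of a nucleon is at least

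$$
\Gamma(p)=G_{\rm N}p^2\sum_\sigma\int_{2b_\sigma k^2>Q_0^2}\mathrm dk\;b_\sigma^2(k)\int_{k/p}^1\mathrm dx\,x^2f(x,Q_\sigma)\,w\!\left(\frac{k}{xp}\right), \tag{3.7}
$$

where $k<p$ and $w(z)=(1-z)+(1-z)^3$.

At fixed $k$, increasing $p$ leaves $Q_\sigma$ unchanged, enlarges the integration region and increases $w$. Therefore, for any refractive index,

$$
\Gamma(yp)\ge y^2\,\Gamma(p),\qquad y\ge1 . \tag{3.8}
$$

For a mode with $b_\sigma=|\mathbb V|k^\beta$, rescaling $k$ by $p$ shows that $p\Gamma$ depends only on $|\mathbb V|p^{\beta+2}$. Eq. (3.8) then implies that $\Gamma$ also increases with $|\mathbb V|$.

Let us now evaluate Eq. (3.7) for power laws. Leading-order valence evolution conserves the number of quarks and moves them to smaller $x$. Since $x^2w(k/xp)H(xp-k)$ is nondecreasing in $x$, replacing $Q_\sigma$ by a larger fixed scale $\mu$ can only lower the rate. We choose $\mu=100$ TeV, which exceeds $Q_\sigma(k=p)$ at all the limits quoted below.

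We may also drop the cut at $Q_0$. At those limits it removes about 4% of the integral for $\beta=0$ and less than 0.1% for $\beta\ge1$. Substituting $k=zxp$, we find to this accuracy

$$
\Gamma(p)\ge G_{\rm N}\,p^{2\beta+3}\,c_\beta\,M_{2\beta+3}(\mu)\sum_\pm[\mathbb B\pm\mathbb V]_+^2 , \tag{3.9}
$$

where $M_n=\int_0^1x^nf\,\mathrm dx$ and

$$
c_\beta=\int_0^1z^{2\beta}w(z)\,\mathrm dz=\frac34,\ \frac1{10},\ \frac{31}{840},\ \frac2{105},\ \frac{23}{1980}\qquad(\beta=0,\dots,4).
$$

High moments depend on the poorly measured region $x\to1$, but they can be bounded without it. The Cauchy–Schwarz inequality gives $M_n^2\le M_{n-1}M_{n+1}$, so the ratios $M_{n+1}/M_n$ do not decrease. Hence

$$
M_n\ge M_3\,(M_3/M_2)^{n-3},\qquad n\ge3. \tag{3.10}
$$

We apply this at $Q_0$, where the fit of Ref. [18] gives $M_2\simeq0.120$ and $M_3\simeq0.044$. The standard nonsinglet evolution [19] is $M_n(\mu)=M_n(Q_0)e^{-Lg_n}$, with

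$$
g_n=1-\frac{2}{(n+1)(n+2)}+4\sum_{j=2}^{n+1}\frac1j,\qquad
L=\sum_{n_f=4}^{6}\frac{4}{33-2n_f}\ln\frac{\alpha_s^{\rm start}}{\alpha_s^{\rm end}} .
$$

The last sum runs over the intervals between flavor thresholds. Taking $\alpha_s=0.30,\ 0.22,\ 0.108$ and $0.0605$ at $Q_0$, $m_b$, $m_t$ and $\mu$ gives $L=0.284$. We arrive at

$$
\Gamma(p)\ge C_\beta\,G_{\rm N}\,p^{2\beta+3}\sum_\pm[\mathbb B\pm\mathbb V]_+^2,\qquad
C_\beta=c_\beta\,M_3\left(\frac{M_3}{M_2}\right)^{2\beta}e^{-Lg_{2\beta+3}}, \tag{3.11}
$$

with $M_2$ and $M_3$ taken at $Q_0$. The values of $C_\beta$ are listed in Table 1.

## 4 Constraints on the Lorentz violating parameters

### 4.1 Constraints from the survival probability

A nucleus can lose several nucleons and still arrive, and it may have been injected with any energy. Requiring that no emission occurs would therefore overstate the constraint. We instead bound the probability $P$ that any fragment arrives with energy at least $E$ after a time $t$.

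We use the superposition model of the nucleus, with the following assumptions:

1. The primary has at most $N_0=56$ nucleons, all with the same momentum.
2. Each nucleon is struck independently, at a rate no smaller than $\Gamma$. A struck nucleon leaves the nucleus, and the others keep their momentum.
3. The nucleons in the debris of a struck nucleon carry on average at most 90% of its energy.

Ordinary energy losses are left out. They remove more nucleons and imply a larger momentum, hence a larger rate, earlier in the trajectory.

Define

$$
p=E/N_0,\qquad \tau=\Gamma(p)\,t,
$$

and let $yp$ be the initial momentum per nucleon. Arrival is impossible for $y<1$. We take $\tau>1/4$ and distinguish two cases.

**Case $1\le y<N_0$.** The debris of a struck nucleon has energy below $E$. The number $X$ of unstruck nucleons must therefore be at least $N=N_0/y$. By Eq. (3.8), each nucleon remains unstruck with probability $r\le e^{-\tau y^2}$.

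Let $\xi=2\sqrt\tau-1>0$. We have

$$
\tau y^2-\ln y\ \ge\ \tau y^2+1-y\ \ge\ \xi y ,
$$

and so $N_0r\le Ne^{-\xi y}$. Markov's inequality applied to $e^{\xi yX}$ gives

$$
P\le e^{-\xi yN}\left[1+r(e^{\xi y}-1)\right]^{N_0}\le e^{-N\phi(\xi y)},\qquad \phi(u)=u-1+e^{-u}.
$$

The function $\phi$ is convex and vanishes at zero, so $\phi(\xi y)\ge y\phi(\xi)$. The dependence on the injection energy cancels:

$$
P\le\exp\left[-N_0\,\phi(2\sqrt\tau-1)\right]. \tag{4.1}
$$

**Case $y\ge N_0$.** Let $U$ be the total energy in nucleons that individually have energy at least $E$. Arrival requires $U\ge E$. The third assumption gives $\mathrm d\langle U\rangle/\mathrm dt\le-0.1\,\Gamma(E)\langle U\rangle$, while Eq. (3.8) gives $\Gamma(E)t\ge N_0^2\tau$. For an injection energy $E_i$,

$$
P\le\frac{\langle U\rangle}{E}\le\frac{E_i}{E}\,e^{-0.1N_0^2\tau}.
$$

This is below $10^{-58}$ for $\tau\ge1/2$, $E_i\le E_{\rm Pl}$ and the energies used here, so it is negligible.

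For every injection energy up to $E_{\rm Pl}$ and every primary from hydrogen to iron, we conclude that

$$
P\le0.015\quad\text{if }\tau\ge\tfrac12,\qquad\qquad P\le1.2\times10^{-9}\quad\text{if }\tau\ge1 . \tag{4.2}
$$

We regard $\tau\ge1/2$ as excluded. Using $\tau\ge1$ instead would weaken the limits by only $\sqrt2$. Eq. (3.11) now yields our main constraint,

$$
[\mathbb B+\mathbb V]_+^2+[\mathbb B-\mathbb V]_+^2<\frac{1}{2\,C_\beta\,G_{\rm N}\,t\,(E/56)^{2\beta+3}} . \tag{4.3}
$$

### 4.2 Observational constraints

To allow a direct comparison we use the inputs of Ref. [4]: the Fly's Eye event, with $E=3.2\times10^{11}$ GeV [20], and $t=10$ Mpc. Then $p=5.7\times10^9$ GeV, $G_{\rm N}t=10.5\,\mathrm{GeV}^{-3}$ and $G_{\rm N}tp^3=1.96\times10^{30}$. The resulting limits are shown in Table 1.

| $\beta$ | $d$ | $C_\beta$ | Limit on $\lvert\mathbb V\rvert$ | Limit on $\mathbb B$ | Limit on $\mathbb B$ from [4] |
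|---|---|---|---|---|---|
| 0 | 4 | $7.5\times10^{-3}$ | – | $4.1\times10^{-15}$ | $4\times10^{-15}$ |
| 1 | 5 | $8.7\times10^{-5}$ | $9.5\times10^{-24}$ | $6.7\times10^{-24}$ | – |
| 2 | 6 | $3.2\times10^{-6}$ | $8.7\times10^{-33}$ | $6.2\times10^{-33}$ | $3\times10^{-32}$ |
| 3 | 7 | $1.7\times10^{-7}$ | $6.5\times10^{-42}$ | $4.6\times10^{-42}$ | – |
| 4 | 8 | $1.2\times10^{-8}$ | $4.4\times10^{-51}$ | $3.1\times10^{-51}$ | $1\times10^{-49}$ |

**Table 1.** Upper limits from Eq. (4.3), in $\mathrm{GeV}^{-\beta}$, with one parameter nonzero at a time. For an anisotropic $\mathbb V$, they apply to its root mean square along the trajectory. The last column converts the published isotropic limits using $\mathbb B=|\bar s^{(d)}_{00}|/(2\sqrt{4\pi})$.

For the isotropic dimension-five operator we obtain

$$
|\mathbb V^{(1)}|<9.5\times10^{-24}\,\mathrm{GeV}^{-1}=1.9\times10^{-39}\,\mathrm m=1.2\times10^{-4}/E_{\rm Pl}. \tag{4.4}
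$$

A Planck-suppressed coefficient of order one is thus excluded for either sign. A Planck-suppressed term with $\beta=2$ cannot hide it, since $(p/E_{\rm Pl})^2\simeq2\times10^{-19}$ whereas $|\mathbb V^{(1)}|p\simeq5\times10^{-14}$ at the limit.

Eq. (4.4) lies more than 22 orders of magnitude below the GW limits [8–10]. Larger catalogs cannot change this comparison appreciably. The birefringent phase accumulated over a distance $D$ is of order $\mathbb V^{(1)}\omega^2D$. Even at 1 kHz and 10 Gpc, it reaches unity only for $|\mathbb V^{(1)}|\sim10^{-17}$ m.

In the nonbirefringent sector we match Ref. [4] for $d=4$ and improve on it by factors of about 5 and 30 for $d=6$ and $d=8$. The gain comes from quarks with large $x$, which dominate the high moments and are missed when a single parton with $x=0.1$ is used.

The limits on $\mathbb B$ quoted in Refs. [5, 6] are numerically smaller than those of Table 1. They assume a pointlike emitter of $10^{11}$ GeV, which does not describe a hadron at these momentum transfers. If the Fly's Eye primary is assumed to be a proton and one requires $\Gamma(E)t<1$, in the manner of Ref. [3], Eq. (3.11) gives $\mathbb B^{(2)}<7\times10^{-39}\,\mathrm{GeV}^{-2}$. This is comparable to the pointlike estimate of Ref. [6]. The same assumption gives $|\mathbb V^{(1)}|<6\times10^{-28}\,\mathrm{GeV}^{-1}$.

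We expect higher QCD orders and nuclear modifications of $f$ to change the rate by tens of percent, and the limits depend only on its square root. The main uncertainty is astrophysical, since they scale as $E^{-\beta-3/2}t^{-1/2}$. Using the $2.44\times10^{11}$ GeV event of Ref. [21], for instance, doubles the value in Eq. (4.4).

### 4.3 Constraints with a low cutoff and modified matter

Table 1 assumes that the MDR holds up to momenta of order $10^9$ GeV. An effective theory of gravity may fail much earlier [22], and the hadrons may have their own MDR, as in Ref. [6]. Coherent emission covers both possibilities.

Take $\mathbb B=0$, $1\le\beta\le3$ and $\Lambda\le1$ TeV. We allow any matter dispersion relation for which $|1-v|\le10^{-7}\,\mathrm{GeV}/\Lambda$ along the trajectory and the nuclear form factor obeys Eq. (3.5). We claim that

$$
|\mathbb V|\,\Lambda^{\beta+1}<2\sqrt{\frac{\beta+1}{G_{\rm N}tE}}=1.09\times10^{-6}\sqrt{\beta+1}\ \mathrm{GeV}. \tag{4.5}
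$$

To prove this, suppose first that equality holds. Then $|1-v|\le0.1|\mathbb V|\Lambda^\beta$, so the momentum transfer satisfies $q^2\le2.2|\mathbb V|\Lambda^{\beta+2}\le4.9\times10^{-3}\,\mathrm{GeV}^2$. Eq. (3.5) gives $F^2>0.44$. Using $[u-\epsilon]_+^2\ge u^2-2u|\epsilon|$ for $u\ge0$, we also have

$$
\int_0^\Lambda k\,\big[|\mathbb V|k^\beta-1+v\big]_+^2\,\mathrm dk\ \ge\ \mathbb V^2\Lambda^{2\beta+2}\left(\frac1{2\beta+2}-\frac{0.2}{\beta+2}\right)\ \ge\ \frac{0.6\,\mathbb V^2\Lambda^{2\beta+2}}{2\beta+2}.
$$

Since $0.44\times0.6>1/4$, Eq. (3.6) implies

$$
\frac{\mathrm d}{\mathrm dt}\frac1E>\frac{G_{\rm N}\mathbb V^2\Lambda^{2\beta+2}}{4(\beta+1)} .
$$

Integrating over the travel time gives a final energy below the observed one, even for infinite injection energy. Fluctuations are negligible because the loss is shared among more than $10^8$ gravitons. A larger $|\mathbb V|$ is excluded by lowering $\Lambda$ until equality holds again, as long as $|\mathbb V|\Lambda^\beta\ll1$.

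For $\Lambda=1$ TeV and $|1-v|\le10^{-10}$ we obtain

$$
|\mathbb V^{(1)}|<1.6\times10^{-12}\,\mathrm{GeV}^{-1},\quad
|\mathbb V^{(2)}|<1.9\times10^{-15}\,\mathrm{GeV}^{-2},\quad
|\mathbb V^{(3)}|<2.2\times10^{-18}\,\mathrm{GeV}^{-3}. \tag{4.6}
$$

The same upper limits hold for $\mathbb B$ when $\mathbb V=0$. They use neither parton distributions nor the superposition model. Even $\Lambda=10$ MeV, which tolerates $|1-v|\le10^{-5}$, gives $|\mathbb V^{(1)}|<0.016\,\mathrm{GeV}^{-1}$, below the GW limit.

If we require $|\mathbb V|\Lambda^\beta\le10^{-2}$, the excluded range for $\beta=1$ extends up to about $60\,\mathrm{GeV}^{-1}$. It overlaps the range excluded by GWs, so no window is left open. For $\beta=2$ it ends near $3\times10^5\,\mathrm{GeV}^{-2}$, while the GW limits are of order $10^{21}\,\mathrm{GeV}^{-2}$ [8]. In between, the expansion of the MDR fails at momenta of about an MeV or less, and our argument does not apply. A similar window exists for larger $\beta$.

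### 4.4 A bounded region for the anisotropic coefficients

One event constrains only one combination of the coefficients in Eq. (2.3), and magnetic deflections make its direction uncertain. Ref. [4] combined many events by identifying their flight and arrival directions. We avoid that identification by using only the last 5 pc of each trajectory. We consider one dimension $d$ at a time and set $\mathbb B=0$.

The Pierre Auger Observatory and the Telescope Array cover the whole sky with about 31,000 events above $8.8\times10^9$ GeV [23]. A cap of radius $10^\circ$ contains about 235 of them on average. On this basis we assume that no such cap is empty.

In a local magnetic field of at most $6\,\mu$G, an iron nucleus of this energy has a Larmor radius above 60 pc. It turns by less than $5^\circ$ in 5 pc. We apply Eq. (4.2) to this segment with $\tau=1$, which would suppress the flux from a cap by nine orders of magnitude. Now $G_{\rm N}tp^3=2.0\times10^{19}$. By Eq. (3.11), every cap of radius $15^\circ$ must contain a direction in which

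$$
|\mathbb V^{(1)}|<1.5\times10^{-16}\,\mathrm{GeV}^{-1}\quad(d=5),\qquad |\mathbb V^{(2)}|<5.1\times10^{-24}\,\mathrm{GeV}^{-2}\quad(d=6). \tag{4.7}
$$

Let $|\mathbb V|$ attain its maximum $\mathbb V_{\max}$ at $\hat{\boldsymbol n}_0$. Choose any great circle through $\hat{\boldsymbol n}_0$ as the equator, with longitude $\psi$ measured from that point. Rotations do not mix different values of $j$, so on this circle each sum in Eq. (2.3) is a trigonometric polynomial of degree at most $J=d-2$.

Multiply the sum by a constant phase to make it positive at $\psi=0$, and call its real part $T(\psi)$. The Bernstein–Szegő inequality [24] states that a real trigonometric polynomial of degree at most $J$ satisfies $T'^2+J^2T^2\le J^2\max T^2$. Thus $\arccos(T/\mathbb V_{\max})$ changes at a rate of at most $J$, and

$$
|\mathbb V|\ge T(\psi)\ge\mathbb V_{\max}\cos J\psi,\qquad |\psi|\le\frac{\pi}{2J}.
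$$

Applying Eq. (4.7) to the cap centered at $\hat{\boldsymbol n}_0$ bounds $\mathbb V_{\max}$, at the cost of a factor $\sqrt2$ for $d=5$ and $2$ for $d=6$. By orthonormality of the harmonics, the sum of the squared moduli of the coefficients equals $\int|\mathbb V|^2\mathrm d\Omega\le4\pi\mathbb V_{\max}^2$. We conclude that

$$
\Big(\sum_{jm}\big|k^{(5)}_{(V)jm}\big|^2\Big)^{1/2}<8\times10^{-16}\,\mathrm{GeV}^{-1}\simeq2\times10^{-31}\,\mathrm m, \tag{4.8}
$$

$$
\Big(\sum_{jm}\big|k^{(6)}_{(E)jm}\big|^2+\big|k^{(6)}_{(B)jm}\big|^2\Big)^{1/2}<4\times10^{-23}\,\mathrm{GeV}^{-2}\simeq2\times10^{-54}\,\mathrm m^2 . \tag{4.9}
$$

These limits hold for all 16 and all 18 coefficients at once, with arbitrary cancellations among them. They require the MDR to be valid up to about $10^8$ GeV, but they need neither a model of the large-scale magnetic field nor an extragalactic source. Eq. (4.8) lies about fifteen orders of magnitude below the limits from simultaneous fits to GW data [8].

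## 5 Conclusions

We have extended the analysis of vacuum gravitational CR in Ref. [6] to birefringent gravitons and composite emitters. The rate (3.3) holds for any polarization of the propagating modes. The inequality (4.1) turns it into a bound on the arrival probability that does not depend on the injection energy. Together they give two-sided limits on gravitational birefringence, which exceed Planck sensitivity by four orders of magnitude at dimension five. They also bound the full sets of birefringent coefficients of dimensions five and six, and they strengthen the dispersive nonbirefringent limits for iron primaries.

These limits rest on more assumptions than those from GWs, which compare two gravitational modes at low frequency and do not involve matter. Table 1 and Eqs. (4.8) and (4.9) need Lorentz invariant hadrons, the leading-order parton model, the superposition model and an MDR valid at very high momenta. The weaker limits (4.6) need the MDR only below 1 TeV and allow LIV in the matter sector. All of them assume primaries no heavier than iron.

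One direction of the parameter space remains open. If $\mathbb B\le-|\mathbb V|$, neither polarization is subluminal and Lorentz invariant matter cannot radiate. No Cherenkov argument can close that region, which must be constrained by other observations. It is absent for an SME operator of odd dimension, because there $\mathbb B$ vanishes.
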